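\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\del}{\partial}
\newcommand{\Dt}{\mathrm D_t}
\newcommand{\Fsp}{F_{\rm sp}}
\newcommand{\Gsp}{G_{\rm sp}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\textbf{A short proof of local existence for relativistic\\
elastodynamics with cavitation and rank loss}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider relativistic elastic materials and perfect fluids whose density may
vanish on open sets and whose deformation fields may lose rank. We give a short
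proof of LeFloch's \emph{local existence theorem with cavitation}, with all of its
conclusions. First, the Hessian of the Lagrangian in the frame of the observer
symmetrizes the equations, without any computation in the rest frame. Second, one
chain-rule identity controls every coefficient down to zero density. Third, the
solution is a limit of classical solutions with positive density, so that no
approximation scheme has to be designed. Finally, the same Lagrangian gives a short
proof that the negative of the particle density is a \emph{convex entropy}.
\end{abstract}

{\small\setcounter{tocdepth}{1}\tableofcontents}

%=====================================================================
\section{Introduction}

\subsection{Elastic materials with cavitation}

\paragraph{The problem.}
LeFloch~\cite{LeFloch} recently developed a theory of relativistic elastodynamics
in which the material may contain cavities. Its central analytic result
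\cite[Theorems~1.3 and~9.5]{LeFloch} is local existence in $H^3$, with no lower
bound on the density or on the rank of the deformation. The classical theory of
symmetric hyperbolic systems does not give this result: the symmetrizer depends on
the deformation, which in a cavity is only $H^2$ and need not be Lipschitz. Our
purpose is a simpler proof of the full statement. The other two theorems in the
introduction of~\cite{LeFloch} are treated in Section~\ref{sec:entropy}.

\paragraph{The augmented fields.}
We work in Minkowski spacetime with light speed one and spatial domain
$\mathcal D=\mathbb T^3$ or $\mathbb R^3$. Greek indices run from $0$ to $3$, Latin
indices run from $1$ to $3$, and the summation convention applies. The unknowns are
a current $N=r(1,V)$, with $r\ge0$ and $|V|<1$, together with three one-forms $F^A$
and three two-forms $G_A$ whose contractions with $(1,V)$ vanish. We collect them in
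the list of forms $\Xi=(F,G,i_N\mathrm{vol})$. This list is determined by $r$, $V$
and two matrices $\Fsp,\Gsp$, whose rows are the spatial parts of the $F^A$ and the
spatial duals of the $G_A$. The fields are independent. They are called
\emph{exact minors} if
\[
F=df,\qquad G_A=\tfrac12\epsilon_{ABC}F^B\wedge F^C,\qquad
i_N\mathrm{vol}=F^1\wedge F^2\wedge F^3 .
\]

With $\Gamma=(1-|V|^2)^{-1/2}$ and $B=(I-V\otimes V)^{1/2}$, the rest variables are
\[
n=r/\Gamma,\qquad
(F_{\rm rest},G_{\rm rest})=R_V(\Fsp,\Gsp):=(\Fsp B,\ \Gsp\cof B).
\]
A rotation-invariant rest energy $\bar\rho(n,F_{\rm rest},G_{\rm rest})$ defines a
Lorentz scalar $\rho(\Xi)$. For a vector $b$ and a covector $\xi$, the pullback of
$\Xi$ by $I+\sigma\, b\otimes\xi$ is $\Xi+\sigma\,\xi\wedge i_b\Xi$. The
\emph{stress} is given by
\begin{equation}\label{eq:stress}
T_\mu{}^\nu b^\mu\xi_\nu
=\frac{d}{d\sigma}\Big|_{\sigma=0}\rho(\Xi+\sigma\,\xi\wedge i_b\Xi)-\rho(\Xi)\,\xi(b)
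\end{equation}
where $r>0$, and by $T=0$ where $r=0$. Expanding the derivative gives the component
formula of \cite[Section~3.2]{LeFloch}. The balance laws are
\begin{equation}\label{eq:balance}
dF^A=0,\qquad dG_A=0,\qquad \del_\nu N^\nu=0,\qquad \del_\nu T_\mu{}^\nu=0 .
\end{equation}

\paragraph{Constitutive law.}
Fix $m,\theta>0$ and an elastic parameter $\varepsilon\ge0$, and let
\begin{equation}\label{eq:law}
\bar\rho=n\bigl(m+\Phi(q)+\Psi(q,z)\bigr),\qquad q=n^\theta,\qquad
z=\varepsilon q\,(F_{\rm rest},G_{\rm rest})\in\mathbb R^{18}.
\end{equation}
Here $\Phi$ and $\Psi$ are $C^7$ near $\{0\le q\le q_*,\ z=0\}$, the function $\Psi$
is rotation invariant, and $\Phi(0)=\Phi'(0)=0$, $\Psi(q,0)=0$, $\Psi_z(q,0)=0$.
On $[0,q_*]$ we require
\begin{equation}\label{eq:bounds}
\begin{gathered}
h:=m+\Phi+\theta q\Phi'>0,\qquad H_f:=\Phi''+(1+1/\theta)\Phi'/q>0,\\
\Psi_{zz}(q,0)>0,\qquad c_f^2:=\theta^2q^2H_f/h\le1 .
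\end{gathered}
\end{equation}

\subsection{Local existence}

\paragraph{The regularized variables.}
As in~\cite{LeFloch}, we put
\[
Q=r^\theta,\qquad Y=\varepsilon(\Fsp,\Gsp),\qquad Z=QY,\qquad U=(Q,Z,V),\qquad
\Dt=\del_t+V\cdot\nabla .
\]
Write $Y_F$ and $Y_G$ for a row of the first and of the second block of $Y$. For
$b\in\mathbb R^3$, let $\Lambda_i(Y)b$ have the corresponding rows
$(Y_F\cdot b)e_i$ and $b_iY_G-Y_{G,i}\,b$. Transport of the density and of the forms
is expressed by
\begin{equation}\label{eq:transport}
\Dt Q+\theta Q\dv V=0,\qquad \Dt Y+\Lambda_i(Y)\del_iV=0 .
\end{equation}
We fix $0<Q_*<q_*$ and $0<v_*<1$. For a number $s_*>0$ to be chosen, we set
\[
\mathcal K=\{(Q,Y,V):\ 0\le Q\le Q_*,\ |Y|\le s_*,\ |V|\le v_*\}.
\]

\begin{definition}\label{def:solution}
A \emph{strong solution with prescribed continuation} on $[0,t_*]$ is a map
$(Q,Y,V)$ with values in $\mathcal K$ and initial value $(Q_0,Y_0,V_0)$ such that
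\begin{equation}\label{eq:class}
U\in C_tH^3\cap C_t^1H^2,\qquad Y-Y_0\in C_tH^2\cap C_t^1H^1,
\end{equation}
the equations \eqref{eq:transport} hold, and
\begin{equation}\label{eq:momentum}
\del_\nu T_j{}^\nu=0\ \text{ on }\{Q>0\},\qquad \Dt V=0\ \text{ on }\{Q=0\}.
\end{equation}
\end{definition}

Solved for $\del_tU$, these equations are the \emph{normalized equations}
of~\cite{LeFloch}; we derive them in \eqref{eq:normalized} below. The norm of
$H^s_{\rm ul}$ is the supremum of the $H^s$ norms over unit cubes.

\begin{theorem}[Local existence with cavitation and rank loss]\label{thm:main}
For a law \eqref{eq:law}--\eqref{eq:bounds} there is $s_*>0$ with the following
property. Let $Q_0,V_0\in H^3(\mathcal D)$ and $Y_0\in H^3_{\rm ul}(\mathcal D)$
satisfy
\begin{equation}\label{eq:data}
0\le Q_0\le Q_{\rm in}<Q_*,\qquad |Y_0|\le s_{\rm in}<s_*,\qquad
|V_0|\le v_{\rm in}<v_*,
\end{equation}
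and $\curl Y_{F,0}=0$, $\dv Y_{G,0}=0$, with $Y_0=0$ if $\varepsilon=0$. Then the
conclusions below hold for some $t_*>0$ depending only on $m,\theta,\Phi,\Psi$, the
constants in \eqref{eq:data} and a bound on the norms of the data. Neither $s_*$ nor
$t_*$ depends on $\varepsilon$ or on a lower bound for the density.
\begin{itemize}
\item[(i)] \emph{Existence and uniqueness.} The coefficients of the equations for
$U$ extend continuously to $Q=0$, and there is a unique strong solution with
prescribed continuation on $[0,t_*]$. The fields $F,G,N,T$ are continuous and
satisfy \eqref{eq:balance} in the sense of distributions, with their initial terms.
(For $\varepsilon=0$ the forms $F,G$ are omitted.)
\item[(ii)] \emph{Cavities and ranks.} The flow $X(t,\cdot)$ of $V$ is a $C^1$
diffeomorphism, along which the ranks of $F$ and $G$ are constant. It maps
$\{Q_0=0\}$ onto $\{Q(t)=0\}$, where $N=T=0$, and $X(t,x)=x+tV_0(x)$ whenever
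$Q_0(x)=0$. The image of an open set $\Omega_0\subset\{Q_0=0\}$ has boundary
$X(t,\del\Omega_0)$ and volume $\int_{\Omega_0}\det(I+tDV_0)\,dx$.
\item[(iii)] \emph{Perfect fluids.} If $\varepsilon=0$, then $Y=0$ and $(Q,V)$
solves the relativistic Euler equations with rest energy
$\rho_f(n)=n(m+\Phi(n^\theta))$.
\item[(iv)] \emph{Exact minors.} Let $\varepsilon>0$, and suppose that initially
$\Fsp=Df_0$, $\Gsp=\cof Df_0$ and $r=\det Df_0$. Then $F,G,N$ are the exact minors
of $f=f_0\circ X^{-1}$, the density and current are locally in
$C_tH^2\cap C_t^1H^1$, and the three Euler--Lagrange equations for $f$ hold in the
sense of distributions, with the continued fluxes \eqref{eq:material}.
\end{itemize}
\end{theorem}

The hypotheses are slightly weaker than those of~\cite{LeFloch}, where the law is
$C^9$ and $Y_0$ belongs to $H^3(\mathbb T^3)$ or to $W^{3,\infty}(\mathbb R^3)$.

\paragraph{Comparison of the two proofs.}
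The proof in \cite[Sections~10.1--10.3]{LeFloch} computes the matrices of the system
in the rest frame and conjugates them by the Jacobian of a Lorentz boost. It then
checks that they depend smoothly on the auxiliary unknown $Z\otimes Y$. Approximate
solutions come from a scheme that mollifies the velocity while preserving $Z=QY$.
This scheme needs its own existence theory, through an equation for the flow map in
$H^6\times H^3$, as well as its own commutator and convergence estimates.

We use none of these steps. The symmetric form is an identity valid for an arbitrary
Lagrangian (Lemma~\ref{lem:symmetric}), and its matrices are computed only at $Y=0$.
The identity \eqref{eq:key} controls all coefficients at once, whatever their
formulas. The approximations are ordinary solutions with positive density, for which
$Y$ is simply $Z/Q$.

\subsection{Related results in the literature}

\paragraph{Fluids and elastic materials with vacuum.}
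The power of the density as an unknown, and the condition $\Dt V=0$ in vacuum, go
back to Makino, Ukai, and Kawashima~\cite{MUK}; see LeFloch and Ukai~\cite{LU} for
relativistic fluids. At positive density, local existence for elastic materials was
obtained by Beig and Schmidt~\cite{BS} and, in the classical polyconvex case, by
Wagner~\cite{Wagner09}. The only earlier proof of Theorem~\ref{thm:main} known to us
is that of~\cite{LeFloch}. We take from it the variables $U$, the use of
$Q\,dY=dZ-Y\,dQ$, the observation that the symmetrizer need only be differentiated
along the flow, and the treatment of exact minors. Raising the initial density and
passing to the limit is customary for viscous fluids; see for instance~\cite{CCK}.

\paragraph{Variational and symmetric formulations.}
Formula \eqref{eq:stress} is an inner variation of a Lagrangian depending on closed
forms, as in Serre~\cite{Serre}. Our momentum equation is the Euler--Poincar\'e
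equation of Holm, Marsden, and Ratiu~\cite{HMR}. Symmetrization with the help of
differential constraints is due to Godunov~\cite{Godunov}; see~\cite{GG,PPRG} for
systems derived from an action. Lemma~\ref{lem:symmetric} is an instance of these
ideas. The function $L$ below also appears in~\cite{LeFloch}, in the study of the
entropy.

\subsection{Outline of this paper}

Section~\ref{sec:symmetric} derives the normalized equations,
Section~\ref{sec:construction} solves them, and Section~\ref{sec:reconstruction}
returns to the physical fields. Section~\ref{sec:entropy} is not needed for
Theorem~\ref{thm:main}. No result of~\cite{LeFloch} is used in the proofs.

%=====================================================================
\section{A symmetric formulation in the frame of the observer}\label{sec:symmetric}

\subsection{The equations in matter}

Let $w=(r,Y)$ with $r>0$. We write the energy as $\rho(\Xi)=L(w,V)$ and set
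\[
P=-L_V,\qquad \Pi_ib=(rb_i,\ \Lambda_i(Y)b),\qquad
C_ib=L_{Vw}\Pi_ib-L_V\,b_i\qquad(b\in\mathbb R^3).
\]
The equations \eqref{eq:transport} and the constraints $\curl Y_F=0$, $\dv Y_G=0$
become, respectively,
\begin{equation}\label{eq:kinematics}
\Dt w+\Pi_i\del_iV=0,\qquad
\del_i(\Pi_ib)=(b\cdot\nabla)w\quad\text{for every constant }b .
\end{equation}
Let $b$ be a spatial vector and $\xi=(\tau,k)$. Pullback by $I+\sigma\,b\otimes\xi$
adds $\sigma k_i\Pi_ib$ to $w$, and it replaces the direction $(1,V)$ by its
preimage. Hence
\begin{equation}\label{eq:variation}
\rho(\Xi+\sigma\,\xi\wedge i_b\Xi)
=L\Bigl(w+\sigma k_i\Pi_ib,\ V-\sigma\,\frac{\tau+k\cdot V}{1+\sigma\,k\cdot b}\,b\Bigr).
\end{equation}
For $b=(1,V)$ we have instead $i_b\Xi=0$. In these two cases \eqref{eq:stress} gives
\begin{equation}\label{eq:T}
T_j{}^0=P_j,\qquad T_j{}^i=P_jV_i-L\delta_{ij}+L_w\cdot\Pi_ie_j,\qquad
T_0{}^\nu+V_jT_j{}^\nu=-L\,(1,V)^\nu .
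\end{equation}

\begin{lemma}[Symmetric form of the stress balance laws]\label{lem:symmetric}
If $(w,V)$ is $C^1$ and satisfies \eqref{eq:kinematics}, then
\[
(\del_\nu T_j{}^\nu)_{j=1}^3
=-L_{VV}\Dt V+\Pi_i^TL_{ww}\del_iw+(C_i+C_i^T)\del_iV,\qquad
\del_\nu T_0{}^\nu=-V_j\,\del_\nu T_j{}^\nu .
\]
\end{lemma}

\begin{proof}
For constant $b$ we have $b\cdot\nabla L=L_w\cdot(b\cdot\nabla)w-P\cdot(b\cdot\nabla)V$.
By the constraint in \eqref{eq:kinematics}, the terms with an undifferentiated $L_w$
cancel in the divergence of \eqref{eq:T}, leaving
\[
b_j\del_\nu T_j{}^\nu
=b\cdot\Dt P+(P\cdot b)\dv V+P\cdot(b\cdot\nabla)V+(\del_iL_w)\cdot\Pi_ib .
\]
The first identity follows on inserting $\Dt P=-L_{VV}\Dt V+L_{Vw}\Pi_i\del_iV$ and
$\del_iL_w=L_{ww}\del_iw+L_{wV}\del_iV$. The last relation in \eqref{eq:T} gives the
second:
\[
\del_\nu T_0{}^\nu+V_j\del_\nu T_j{}^\nu
=-\Dt L-L\dv V-T_j{}^\nu\del_\nu V_j=-L_w\cdot(\Dt w+\Pi_i\del_iV)=0 .\qedhere
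\]
\end{proof}

\subsection{The equations at zero density}

Put $y=(Q,Z)$. Then $dy=QJ(dr/r,dY)$, where the linear map
$J(\alpha,\beta)=(\theta\alpha,\ \beta+\theta\alpha Y)$ and its inverse are
polynomial in $Y$. Let $\mathsf D_ib=J(b_i,\Lambda_i(Y)b)$, so that
$(\del y/\del w)\Pi_i=Q\mathsf D_i$. For $Q>0$ we define symmetric matrices
$\mathsf H,\mathsf M,\mathsf E_i$ by
\[
L_{ww}[dw]^2=r\,\mathsf H[dy]^2,\qquad -L_{VV}=r\,\mathsf M,\qquad
C_i+C_i^T=rQ\,\mathsf E_i ,
\]
where $\mathsf H[\,\cdot\,]^2$ denotes the quadratic form of $\mathsf H$.

\begin{lemma}[Extension and positivity]\label{lem:extension}
If $s_*$ is small, then $\mathsf H,\mathsf M,\mathsf E_i$ extend to $C^3$ functions
of $(Q,Y,V)$ near $\mathcal K$, independent of $\varepsilon$, and
$\mathsf H,\mathsf M$ are positive definite there.
\end{lemma}

\begin{proof}
We have $q=\Gamma^{-\theta}Q$ and $z=qR_VY$. At fixed $(Y,V)$, the function
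$\Phi(q)+\Psi(q,z)$ and its $Q$-derivative vanish at $Q=0$. By Taylor's formula,
\begin{equation}\label{eq:split}
L=mr/\Gamma+rQ^2e(Q,Y,V),\qquad e\in C^5 .
\end{equation}
The first term is linear in $r$ and independent of $Y$. It contributes a smooth
matrix to $\mathsf M$, and nothing to $L_{ww}$ or $C_i$. For the second term, note
that $r\del_r=\theta Q\del_Q$, $\del_Y$ and $\del_V$ map the class $rQ^2C^k$ into
$rQ^2C^{k-1}$, and that $r^2\del_r^2=(r\del_r)^2-r\del_r$. Its contributions to
$L_{VV}$ and $C_i$ therefore lie in $rQ^2C^3$, and $L_{ww}[dw]^2/r$ is a quadratic
form with $C^3$ coefficients in $Q(dr/r,dY)=J^{-1}dy$. This gives the extension.

At $Y=0$ we have $L=\rho_f(r/\Gamma)$ and $L_Y=0$, where
$\rho_f(n)=n(m+\Phi(n^\theta))$ satisfies $\rho_f'=h$ and
$n\rho_f''=\theta^2q^2H_f$. Thus $P=rh\Gamma V$ there, and
\[
\mathsf H[dy]^2=\Gamma^{-1-2\theta}\bigl(H_f\,dQ^2+\Psi_{zz}(q,0)[R_V\,dZ]^2\bigr),
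\qquad
\mathsf M=h\Gamma\bigl(I+\Gamma^2(1-c_f^2)V\otimes V\bigr).
\]
Both are positive definite by \eqref{eq:bounds}. By compactness they remain so for
small $|Y|$.
\end{proof}

The eigenvalue of $\mathsf M$ along $V$ at $Y=0$ is $h\Gamma^3(1-c_f^2|V|^2)$. Hence
$c_f\le1$ may be relaxed to $v_*c_f<1$, as in~\cite{LeFloch}.

Dividing the first identity of Lemma~\ref{lem:symmetric} by $r$ leads to the
\emph{normalized equations}
\begin{equation}\label{eq:normalized}
\Dt y+Q\mathsf D_i\del_iV=0,\qquad
\mathsf M\,\Dt V+Q\bigl(\mathsf D_i^T\mathsf H\,\del_iy+\mathsf E_i\del_iV\bigr)=0 .
\end{equation}
The first equation follows from \eqref{eq:transport} and is equivalent to it where
$Q>0$. Under the constraints, the second equation is exactly \eqref{eq:momentum},
both in matter and on $\{Q=0\}$. With $S=\diag(\mathsf H,\mathsf M)$, the system
reads
\begin{equation}\label{eq:system}
\del_tU+A_i\del_iU=0,\qquad A_i=V_iI+Qa_i,\qquad Sa_i=(Sa_i)^T,
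\end{equation}
where $S>0$ and the $a_i$ are $C^3$ functions of $(Q,Y,V)$.

%=====================================================================
\section{Construction from solutions with positive density}\label{sec:construction}

\subsection{Classical tools}

\paragraph{Symmetrizable systems.}
We use the following theorem (\cite{Kato} and \cite[Theorems~2.1 and~2.2]{Majda}).
\emph{Let $A_i$ and $S$ be smooth functions of $U$ on an open set $\mathcal O$, with
$S$ symmetric positive definite and $SA_i$ symmetric. Let $\bar U\in\mathcal O$ be
constant, and let $U_0\in\bar U+H^3(\mathcal D)$ have relatively compact range in
$\mathcal O$. Then $\del_tU+A_i(U)\del_iU=0$ has a maximal solution with initial
value $U_0$ and $U-\bar U\in C_tH^3\cap C_t^1H^2$. If its lifespan is finite, then
$\|U-\bar U\|_{H^3}$ is unbounded or the range of $U$ is not relatively compact in
$\mathcal O$.} We apply it only at positive density, and it gives no uniform
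lifespan as the density tends to zero.

\paragraph{Products.}
The Sobolev embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$, applied on unit
cubes, give three facts. First, $H^a\cdot H^{2-a}\subset L^2$ for $a=0,1,2$. Second,
$H^s_{\rm ul}\cdot H^s\subset H^s$ for $s=2,3$. Third, composition with a $C^2$
function maps bounded sets of $H^2_{\rm ul}$ to bounded sets.

\paragraph{The linear estimate.}
We record the usual energy estimate in a form that does not require a Lipschitz
symmetrizer.

\begin{lemma}[Energy estimate]\label{lem:linear}
On $(0,t_*)\times\mathcal D$, let $A_i$ be bounded and let $S$ be locally $H^1$ in
$(t,x)$. Assume that $S$ and $SA_i$ are symmetric, that $cI\le S\le c^{-1}I$, and
that
\[
\|\nabla A_i\|_{L^\infty_tH^2}\le\kappa,\qquad
\|\del_tS+\del_i(SA_i)\|_{L^\infty}\le\kappa .
\]
Let $s\in\{0,1,2,3\}$. If $u,g\in L^\infty_tH^s$ and $\del_tu+A_i\del_iu=g$, then
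$u\in C([0,t_*];H^s)$ and
\[
\|u(t)\|_{H^s}\le C_0\|u(0)\|_{H^s}
+C_0\int_0^t\bigl(\|g\|_{H^s}+\kappa\|u\|_{H^s}\bigr)\,dt',\qquad C_0=C_0(c)\ge1 .
\]
\end{lemma}

\begin{proof}
Let $s=0$. The equation makes $u$ weakly continuous in $L^2$. Its spatial
mollifications $u_\delta$ solve the same equation with sources $g_\delta$. Since
$A_i$ is Lipschitz in $x$, Friedrichs' lemma \cite[Lemma~17.1.5]{Hormander} says
that the commutator of the mollifier with $A_i\del_i$ is uniformly bounded on $L^2$
and tends strongly to zero. Hence $g_\delta\to g$ in $L^1_tL^2$. Integration of
\[
\del_t(u_\delta\cdot Su_\delta)+\del_i(u_\delta\cdot SA_iu_\delta)
=u_\delta\cdot\bigl(\del_tS+\del_i(SA_i)\bigr)u_\delta+2u_\delta\cdot Sg_\delta
\]
proves the estimate for $u_\delta$, and likewise for $u_\delta-u_{\delta'}$.
Therefore $u_\delta\to u$ in $C_tL^2$, and the estimate passes to the limit.

For $s>0$ we apply this case to $\del^\alpha u$ with $|\alpha|\le s$. The additional
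source terms are products $\del^\beta A_i\,\del^{\alpha-\beta}\del_iu$ with
$|\beta|\ge1$. They lie in $H^{3-|\beta|}\cdot H^{|\beta|-1}\subset L^2$, with norm
at most $C\kappa\|u\|_{H^s}$.
\end{proof}

\subsection{Existence and uniqueness for the normalized equations}

\begin{proposition}[Solution of the normalized equations]\label{prop:existence}
For the data of Theorem~\ref{thm:main}, and for some $t_*$ as described there, the
equations \eqref{eq:transport} and \eqref{eq:normalized} have a unique solution in
the class \eqref{eq:class} with values in $\mathcal K$.
\end{proposition}

\begin{proof}
{\bf 1.} \emph{The coefficients.}
Let $\phi(Q,Y,V)$ be any $C^3$ function near $\mathcal K$. Since $Q\,dY=dZ-Y\,dQ$,
\begin{equation}\label{eq:key}
d(Q\phi)=(\phi+Q\phi_Q-Y\cdot\phi_Y)\,dQ+\phi_Y\cdot dZ+Q\phi_V\cdot dV .
\end{equation}
The right-hand side is a $C^2$ function of $(Q,Y,V)$ multiplied by $dU$, and no
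derivative of $Y$ appears. This has two consequences.

First, $Q\phi$ has bounded gradient as a function of $U$ on the convex set
\[
\mathcal O=\{U:\ 0<Q<Q_*,\ |Z|<s_*Q,\ |V|<v_*\}.
\]
Hence $A_i$ is a Lipschitz function of $U$ on $\overline{\mathcal O}$, including at
$Q=0$.

Second, consider a solution with values in $\mathcal K$ for which
$\|\nabla U\|_{H^2}$ and $\|Y\|_{H^2_{\rm ul}}$ are bounded. By \eqref{eq:key} and
the product rules, $\nabla(Q\phi)$ is bounded in $H^2\subset L^\infty$. The equations
give
\begin{equation}\label{eq:pointwise}
|\Dt Q|\le CQ,\qquad |\Dt Y|+|\Dt V|\le C,
\end{equation}
so $\Dt S$ is bounded. Taking $\phi=a_i$ and $\phi=Sa_i$, we obtain
\begin{equation}\label{eq:coefficients}
\|\nabla A_i\|_{H^2}\le C,\qquad
|\del_tS+\del_i(SA_i)|=|\Dt S+S\dv V+\del_i(QSa_i)|\le C .
\end{equation}
Thus Lemma~\ref{lem:linear} applies to \eqref{eq:system}, with constants independent
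of $\inf Q$. It also applies, with $s=2$ and the identity as symmetrizer, to
\begin{equation}\label{eq:increment}
\Dt(Y-Y_0)=-\Lambda_i(Y)\del_iV-V\cdot\nabla Y_0 .
\end{equation}
The $H^2$ norm of this source is at most
$C(\|Y\|_{H^2_{\rm ul}}+\|Y_0\|_{H^3_{\rm ul}})\|V\|_{H^3}$.

\medskip\noindent{\bf 2.} \emph{Solutions with positive density.}
For large integers $\ell$ we use the data
\[
Q_0^\ell=Q_0+\ell^{-2},\qquad Y_0^\ell=\zeta(x/\ell)\,Y_0,\qquad V_0^\ell=V_0,
\]
and the constant state $\bar U^\ell=(\ell^{-2},0,0)$. On the torus $\zeta=1$. On
$\mathbb R^3$ we take $\zeta\in C_c^\infty$ with $0\le\zeta\le1$ and $\zeta=1$ near
the origin. Then $Y_0^\ell$ is bounded in $H^3_{\rm ul}$ and
$\|\ell^{-2}Y_0^\ell\|_{H^3}\le C\ell^{-1/2}$. Hence
$\|U_0^\ell-\bar U^\ell\|_{H^3}\le K_0$, with $K_0$ independent of $\ell$. We also
mollify $\mathsf H,\mathsf M,\mathsf E_i$ at scale $1/\ell$, as functions of
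$(Q,Y,V)$. This preserves their symmetry, their $C^3$ bounds and the positivity of
$\mathsf H,\mathsf M$, so Step~1 holds uniformly in $\ell$.

With $Y:=Z/Q$, the system \eqref{eq:normalized} is now smooth and symmetrizable on
$\mathcal O$. Let $U^\ell$ be its maximal solution, with lifespan $t_\ell$. It
satisfies \eqref{eq:transport}, and the function
\[
\mathcal N(t)=\|U^\ell(t)-\bar U^\ell\|_{H^3}+\|Y^\ell(t)-Y_0^\ell\|_{H^2}
\]
is continuous on $[0,t_\ell)$. Put $K=C_0K_0+1$. As long as $\mathcal N\le K$,
Step~1 and Lemma~\ref{lem:linear} give
\[
\mathcal N(t)\le C_0K_0+C_Kt .
\]
Choose $t_*$ with $C_Kt_*<1$. Then $\mathcal N<K$ for $t<\min(t_*,t_\ell)$.
Integrating \eqref{eq:pointwise} along the flow gives $Q^\ell\ge\ell^{-2}e^{-Ct}$.
After $t_*$ is decreased, independently of $\ell$, it also shows that $Q^\ell$,
$|Y^\ell|$ and $|V^\ell|$ keep half of the margins in \eqref{eq:data}. The solution
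thus stays bounded in $\bar U^\ell+H^3$, with range in a compact subset of
$\mathcal O$. Therefore $t_\ell>t_*$.

\medskip\noindent{\bf 3.} \emph{The limit.}
The functions $U^\ell-\bar U^\ell$ and $Y^\ell-Y_0^\ell$ are bounded in
$L^\infty_tH^3$ and $L^\infty_tH^2$, respectively. By the equations, their time
derivatives are bounded in $L^\infty_tL^2$. The Rellich and Arzel\`a--Ascoli theorems
give a subsequence converging in $C_tH^1_{\rm loc}$ and almost everywhere. The
coefficients converge boundedly almost everywhere, so the limit solves
\eqref{eq:transport} and \eqref{eq:normalized} with the prescribed data. It takes
values in $\mathcal K$, satisfies $Z=QY$, and inherits the Sobolev bounds.

Step~1 applies to the limit, and Lemma~\ref{lem:linear} gives $U\in C_tH^3$ and
$Y-Y_0\in C_tH^2$. Since $A_i$ is a Lipschitz function of $U$ vanishing at $U=0$, it
belongs to $C_tL^2$. Interpolation with \eqref{eq:coefficients} gives
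$A_i\in C_tH^2$. The equations then yield $\del_tU\in C_tH^2$ and
$\del_tY\in C_tH^1$.

\medskip\noindent{\bf 4.} \emph{Uniqueness.}
The difference of two solutions satisfies
\[
(\del_t+A_i(U)\del_i)(U-U')=\bigl(A_i(U')-A_i(U)\bigr)\del_iU' .
\]
The right-hand side is bounded pointwise by $C|U-U'|$. Lemma~\ref{lem:linear} with
$s=0$ and Gronwall's inequality give $U=U'$. The same argument for the linear
equation satisfied by $Y-Y'$ gives $Y=Y'$.
\end{proof}

The solution keeps a positive margin from the upper bounds defining $\mathcal K$, and
fields in the class \eqref{eq:class} are continuous in time in the supremum norm.
Uniqueness therefore also holds without imposing these upper bounds in advance.

%=====================================================================
\section{Transport of cavities and physical reconstruction}\label{sec:reconstruction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
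{\bf 1.} \emph{The particle flow.}
Consider any solution of \eqref{eq:transport} in the class \eqref{eq:class}. The
velocity is $C^1$ with bounded derivatives, so its flow consists of $C^1$
diffeomorphisms. The inverse $\chi(t,\cdot)=X(t,\cdot)^{-1}$ satisfies $\Dt\chi=0$.
Since $Y$ is continuous and locally $H^1$ in $(t,x)$, we may integrate
\eqref{eq:transport} along the trajectories:
\begin{equation}\label{eq:flow}
r\circ X=\frac{r_0}{\det DX},\qquad Y_F\circ X=(DX)^{-T}Y_{F,0},\qquad
Y_G\circ X=\frac{(DX)\,Y_{G,0}}{\det DX}.
\end{equation}
In other words $\Xi=\chi^*\Xi_0$, where $\Xi_0$ is the list of initial spatial forms.
Indeed, the two sides agree on each slice and have zero contraction with $(1,V)$.

The pullback of a continuous closed form by a $C^1$ map is closed, as one sees by
mollifying first the form and then the map. Thus the spatial constraints hold on
every slice, and the first three laws in \eqref{eq:balance} hold in spacetime. Since
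$D\chi$ is onto, the ranks of $F$ and $G$ are those of the initial forms.

On $\{Q>0\}$ the fields $w=(Q^{1/\theta},Z/Q)$ and $V$ are $C^1$ and satisfy
\eqref{eq:kinematics}. By Section~\ref{sec:symmetric}, the solutions of
Definition~\ref{def:solution} are therefore exactly those of
Proposition~\ref{prop:existence}. This proves existence and uniqueness. By
\eqref{eq:flow} the zero set of $Q$ is transported, and on it $\Dt V=0$. Part~(ii)
follows.

If $\varepsilon=0$, then $Y=0$ by \eqref{eq:flow}. Formula \eqref{eq:T} gives the
perfect-fluid stress $T=nh\,u\otimes u+p\,g$, where $g$ is the metric,
$u=\Gamma(1,V)$ and $p=nh-\rho_f$. This is part~(iii).

\medskip\noindent{\bf 2.} \emph{The stress across the boundary of a cavity.}
By Lemma~\ref{lem:symmetric}, all four stress laws hold on $\{Q>0\}$. From
\eqref{eq:T} and \eqref{eq:split},
\[
T_\mu{}^\nu=m\,u_\mu N^\nu+O(rQ^2).
\]
Hence $T$ is continuous. Moreover $T_\mu{}^\nu\del_\nu Q=O(rQ)$, because
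$N^\nu\del_\nu Q=-\theta rQ\dv V$. Let $\psi$ be smooth, equal to $0$ on $[0,1]$ and
to $1$ on $[2,\infty)$. Then
\[
\del_\nu\bigl(\psi(Q/\delta)T_\mu{}^\nu\bigr)
=\delta^{-1}\psi'(Q/\delta)\,T_\mu{}^\nu\del_\nu Q=O(\delta^{1/\theta}).
\]
Letting $\delta\downarrow0$ gives $\del_\nu T_\mu{}^\nu=0$ on the whole slab. All
fields are continuous up to $t=0$, so the initial terms are their initial values.
This finishes part~(i).

\medskip\noindent{\bf 3.} \emph{Exact minors.}
Pullback commutes with $d$ and with exterior products. Under the hypotheses of (iv),
$\Xi=\chi^*\Xi_0$ thus consists of the exact minors of $f=f_0\circ\chi$. (On the
torus, $f_0$ and $f$ are defined on the universal cover.) The regularity of
$r=\det\Fsp$, and hence of $n$ and $N$, follows from \eqref{eq:class} by
multiplication.

Let $\widehat\rho(F)$ be the energy of the exact minors of $F$, and set
$\mathcal P_A^\nu=\del\widehat\rho/\del F_\nu^A$. We must show that
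$\del_\nu\mathcal P_A^\nu=0$. In matter $f$ is $C^2$ and \eqref{eq:stress} reads
$T_\mu{}^\nu=F_\mu^A\mathcal P_A^\nu-\widehat\rho\,\delta_\mu^\nu$. Therefore
$0=\del_\nu T_\mu{}^\nu=F_\mu^A\del_\nu\mathcal P_A^\nu$, and the claim holds there
because $F$ has rank three.

Let $\mathsf g_A$ be the rows of $\Gsp$. From $r=\det\Fsp$ and $F_0^A+V_iF_i^A=0$, a
variation of $F$ gives $\delta r=\mathsf g_{A,i}\,\delta F_i^A$ and
$r\,\delta V=-\mathsf g_A(\delta F_0^A+V_i\,\delta F_i^A)$. With \eqref{eq:split} we
find
\begin{equation}\label{eq:material}
\mathcal P_A=m\Gamma(\mathsf g_A\cdot V)\,(1,V)+(0,\ m\,\mathsf g_A/\Gamma)
+Q^2\phi_A+Q^{2+1/\theta}\widetilde\phi_A ,
\end{equation}
where $\phi_A,\widetilde\phi_A$ are $C^1$ functions of $(Q,Y,V)$. This formula
continues the fluxes to $Q=0$, and each of its terms is locally $H^1$ in $(t,x)$. The
last two terms have zero derivative almost everywhere on $\{Q=0\}$. For the first two
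we use
\[
\dv\mathsf g_A=0,\qquad
\Dt\mathsf g_A+\mathsf g_A\dv V=(\mathsf g_A\cdot\nabla)V,\qquad
\del_i\Gamma^{-1}=-\Gamma\,V\cdot\del_iV .
\]
The divergence of their sum is then $m\,\mathsf g_A\cdot\Dt(\Gamma V)$, which
vanishes on $\{Q=0\}$. Thus $\del_\nu\mathcal P_A^\nu$ is an $L^2_{\rm loc}$ function
that vanishes almost everywhere. Theorem~\ref{thm:main} is proved.
\end{proof}

%=====================================================================
\section{The entropy structure and weak--strong stability}\label{sec:entropy}

We finally turn to \cite[Theorems~1.1 and~1.2]{LeFloch}. The spacetime may now be
curved, and the law need not have the form \eqref{eq:law}.

\subsection{Convexity of the mathematical entropy}

We work in an orthonormal frame at one point, with $Y=(\Fsp,\Gsp)$. For a perfect
fluid $Y$ is omitted. By \eqref{eq:T}, the conservative variables are $(Y,E,P)$ with
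$E=L+V\cdot P$. The \emph{inertia matrix} is $M_0=\del_VP=-L_{VV}$, evaluated at
$V=0$.

\begin{proposition}[Convexity of the entropy density]\label{prop:convex}
Let $\bar\rho$ be $C^2$ and convex on an open convex set of rest variables with
$n>0$. Assume there that $\del_n\bar\rho>0$, $M_0>0$, and
$D^2\bar\rho\,[k_i\Pi_ib]^2\le|k|^2M_0[b]^2$ for all $k,b\in\mathbb R^3$. Let
$\Omega$ be an open convex set of values of $(Y,E,P)$ on which these variables
determine $r$. Then $\eta=-r$ is convex on $\Omega$. Its lower semicontinuous
extension equals $-r_\del$ at every boundary point where $r$ has a limit $r_\del$.
\end{proposition}

\begin{proof}
{\bf 1.} \emph{Concavity in the velocity.}
Let $b\ne0$ be spatial for the observer, and evaluate the scalar
$\rho(\Xi+\sigma\,dt\wedge i_b\Xi)$ by \eqref{eq:variation} in two frames. For the
observer it equals $L(w,V-\sigma b)$. In the rest frame $dt=(\tau,k)$ with
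$\tau>|k|$. Since $i_N\Xi=0$, we may replace $b$ by its projection $b'\ne0$ on the
rest space. As $L$ is even in $V$, both $L_V$ and $L_{wV}$ vanish at rest. Equating
the second derivatives at $\sigma=0$ gives
\[
L_{VV}(w,V)[b]^2=D^2\bar\rho\,[k_i\Pi_ib']^2-\tau^2M_0[b']^2<0 .
\]

\noindent{\bf 2.} \emph{The Legendre transform.}
We conclude as in~\cite{LeFloch}. Near a given state, Step~1 allows us to solve
$P=-L_V$ for $V$. Then $E=\mathcal H(w,P):=\max_{V'}(L(w,V')+V'\cdot P)$, where $V'$
ranges over a small ball. The rest variables are linear in $w$, so $\mathcal H$ is
convex. Moreover $\del_r\mathcal H=L_r=\del_n\bar\rho/\Gamma>0$. Hence $r$ is locally
a function of $(Y,E,P)$ whose hypograph is the convex set
$\{\mathcal H(r,Y,P)\le E\}$. Thus $\eta$ is locally convex, and therefore convex on
$\Omega$. Its lower semicontinuous extension at a boundary point is its lower limit
there.
\end{proof}

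Step~1 replaces the computation of the quadratic entropy current in
\cite[Sections~5.2 and~5.3]{LeFloch}.

\subsection{Weak solutions}

The two remaining statements follow from the arguments of Wagner~\cite{Wagner87} and
of Dafermos~\cite{Dafermos} and DiPerna~\cite{DiPerna}, as in~\cite{LeFloch}. We
include them for completeness and claim no new idea. All fluxes, sources and data are
locally integrable up to $t=0$. A law $\del_\mu\mathscr F^\mu=\mathscr S$ with
initial term means that
\[
\iint(\mathscr F^\mu\del_\mu\varphi+\mathscr S\varphi)\,dx\,dt
+\int\mathscr F^0_{\rm in}\,\varphi(0,\cdot)\,dx=0 .
\]
For the inequality $\del_\mu\mathscr F^\mu\le\mathscr S$, the left-hand side is
nonnegative when $\varphi\ge0$. By mollification, every compactly supported Lipschitz
function $\varphi$ is admissible.

\paragraph{Eulerian--Lagrangian equivalence.}
Let $\Theta(t,x)=(t,\chi(t,x))$ be an orientation-preserving homeomorphism, locally
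bi-Lipschitz up to $t=0$. Composition with $\Theta$ is a sign-preserving bijection
between the Lipschitz test functions. By change of variables, a law or inequality is
therefore equivalent to the one with flux, source and initial term
\[
\frac{(D\Theta)\mathscr F}{\det D_x\chi}\circ\Theta^{-1},\qquad
\frac{\mathscr S}{\det D_x\chi}\circ\Theta^{-1},\qquad
\frac{\mathscr F^0_{\rm in}}{\det D_x\chi(0,\cdot)}\circ\chi(0,\cdot)^{-1}.
\]
This covers the stress laws and the entropy inequality, at any density and rank.

Closure of a $k$-form $\alpha$, for $k=1,2$, means that
$\int\alpha\wedge d\omega+(-1)^k\int_{t=0}\alpha_{\rm in}\wedge\omega=0$ for all test
forms $\omega$. Taking $\omega=d\beta$ gives $d\alpha_{\rm in}=0$. Taking
$\omega=\varphi\,d\beta$ with $\varphi$ Lipschitz then shows that
$\alpha\wedge d\varphi$ is closed, with initial value
$\alpha_{\rm in}\wedge d\varphi(0,\cdot)$. The product of $\alpha$ with any $3-k$ of
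the forms $d\Theta^\mu$ is thus a closed three-form, that is, a conservation law. The
transforms of these laws say that $(\Theta^{-1})^*\alpha$ is closed, with the
transformed initial value. Exchanging $\Theta$ and $\Theta^{-1}$ gives the converse.
Together with Proposition~\ref{prop:convex}, this proves \cite[Theorem~1.1]{LeFloch}.

\paragraph{Weak--strong stability.}
On a periodic slab, write the evolution laws as $\del_\mu\mathscr F^\mu=\mathscr S$
and the spatial constraints as $\del_i\mathscr K^i=0$, and let
$\mathscr I=-|\det g|^{1/2}N$. Denote by $\Delta$ the difference between a weak
solution with $\del_\mu\mathscr I^\mu\le0$ and a reference with
$\del_\mu\mathscr I^\mu=0$, both with integrable fluxes, sources and data. The
hypotheses of \cite[Theorem~1.2]{LeFloch} provide bounded Lipschitz coefficients
$\lambda_*,\beta_*$ and a function $a\in L^1$ such that
\[
D:=\Delta\mathscr I^0-\lambda_*\cdot\Delta\mathscr F^0\ge0,\qquad
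\mathscr R:=\del_i\beta_*\cdot\Delta\mathscr K^i-\lambda_*\cdot\Delta\mathscr S
-\del_\mu\lambda_*\cdot\Delta\mathscr F^\mu\le a(t)D .
\]
Put $\mathcal E=\int D\,dx$ and $\mathcal R=\int\mathscr R\,dx$, and let
$\mathcal E_0$ be the value of $\mathcal E$ on the initial data. For $\psi(t)\ge0$,
test the entropy inequality with $\psi$, the evolution laws with $\psi\lambda_*$, and
the constraints with $\psi\beta_*$. This gives
\[
\int(\mathcal E\psi'+\mathcal R\psi)\,dt+\mathcal E_0\psi(0)\ge0 .
\]
In particular $0\le\mathcal E\le\mathcal E_0+\|\mathcal R\|_{L^1}$, so we may take
$\psi\in W^{1,1}$. Choose $\psi=\varphi\exp(-\int_0^ta)$, use
$\mathcal R\le a\mathcal E$, and let $\varphi\ge0$ approximate the indicator function
of an interval starting at $0$. We obtain
\[
\mathcal E(t)\le\mathcal E_0\exp\Bigl(\int_0^ta\,dt'\Bigr)
\qquad\text{for almost every }t .
\]
If $\mathcal E_0=0$, then $D=0$ almost everywhere, and every field determined by the
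vanishing of $D$ agrees with its reference value. This is
\cite[Theorem~1.2]{LeFloch}.

We do not revisit the further results of~\cite{LeFloch}, such as the verification of
the bound on $\mathscr R$ for particular laws, fractional regularity, or the
non-relativistic limit.

%=====================================================================
\end{document}
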